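\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\owe}{\mathcal O}
\newcommand{\pt}{\mathsf p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbb R\!\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Auteq}{\operatorname{Auteq}}
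\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Span}[1]{\left<#1\right>}
\newcommand{\mat}{\begin{pmatrix}c&a\\ d&b\end{pmatrix}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Autoequivalences of derived categories of genus one surfaces over arbitrary fields and Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the autoequivalence group of the derived category of a regular, relatively minimal genus one surface. The base is either an excellent Dedekind domain, such as $\Z$, or a projective curve over any field; in the second case the canonical class is assumed numerically non-trivial. No condition is imposed on the fibers or the residue fields. The exact sequence which Uehara conjectured over $\C$ holds whenever the generic fiber is geometrically reduced. In general the congruence subgroup in it must be enlarged, as an example in characteristic $2$ shows.
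\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and results}\label{subsec:motivation}

Let $\pi\colon S\to C$ be a relatively minimal complex elliptic surface, and $D(S)$ its bounded derived category of coherent sheaves. Besides automorphisms, line bundles and shifts, there are two sources of autoequivalences of $D(S)$. One is the relative Fourier--Mukai transforms of Bridgeland \cite{Br98}, attached to the relative Jacobians $J_S(b)$. The other is the twist functors \cite{ST01} along line bundles on components of reducible fibers. Write $B$ for the group which these twists generate, $\lambda_S$ for the least positive degree of a divisor on the generic fiber $F$, and $\Gamma_0(m)\subset\SL(2,\Z)$ for the subgroup whose lower left entries are divisible by $m$.

\begin{conj}[Uehara \cite{Ue16}]\label{conj}
If $S$ is projective and $\kappa(S)\ne0$, there is an exact sequence
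\begin{align*}
1\to\Span{B,\otimes\owe_S(D)\mid D\cdot F=0}&\rtimes\Aut S\times\Z[2]\to\Auteq D(S)\\
&\xrightarrow{\Theta}\Bigl\{\mat\in\Gamma_0(\lambda_S)\Bigm|J_S(b)\cong S\Bigr\}\to1.
\end{align*}
\end{conj}

The main theorem of \cite{Ue16} is this statement for surfaces whose reducible fibers are all non-multiple of type $\mathrm I_n$. Its proof builds on \cite{IU05} and on the classification of torsion free sheaves on a cycle of lines. For the same surfaces, Arai \cite{Ar23} describes $B$ by mapping class groups. Relative autoequivalences of Weierstrass fibrations are determined in \cite{LST13}. Away from $\C$, derived equivalent smooth genus one curves over a field are classified in \cite{AKW17}, and bielliptic surfaces in any characteristic are treated in \cite{To26}.

Every term of Conjecture \ref{conj} makes sense over any field, and also for arithmetic surfaces. In this generality one meets quasi-elliptic fibrations, wild fibers, and fiber components which are conics without a smooth rational point. The purpose of this article is to compute the group in all these cases. We fix a ground ring $\Bbbk$ and a base $C$ of one of two kinds.
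\begin{itemize}
\item[(G)] $\Bbbk$ is any field, and $C$ is an integral regular projective curve over $\Bbbk$.
\item[(A)] $\Bbbk$ is an excellent Dedekind domain of dimension one, and $C=\Spec\Bbbk$.
\end{itemize}
Let $K$ be the function field of $C$. A \emph{genus one surface} is an integral regular scheme $S$, flat and projective over $C$, with two properties. Its generic fiber $F$ is a curve with $H^0(\owe_F)=K$ and $\chi(\owe_F)=0$, and its dualizing sheaf $\omega$ over $\Bbbk$ has degree $0$ on every curve in a closed fiber. The second property is relative minimality.

We define $B$ and $\lambda_S$ as above; see \S\ref{subsec:twist} for the twists. The pairs (rank, degree on $F$) of objects of $D(S)$ form the lattice $\Z\oplus\lambda_S\Z$, and $\Theta$ is the action on this lattice. It takes values in
$$
\widetilde\Gamma(\lambda_S):=\Bigl\{\mat\in\SL(2,\Q)\Bigm| b,c\in\Z,\ d\in\lambda_S\Z,\ a\in\lambda_S^{-1}\Z\Bigr\}\supset\Gamma_0(\lambda_S).
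$$
We write $J_S(a,b)$ for the minimal regular model of the moduli space of stable sheaves of rank $a$ and degree $b$ on $F$, provided that this space is a curve (\S\ref{subsec:FM}). If $F$ is geometrically reduced, $J_S(b)$ denotes the minimal regular model of the regular completion of $\Pic^b_{F/K}$.

\begin{thm}\label{thm:main}
Let $S$ be a genus one surface. In case {\rm(G)}, assume that $\omega$ is not numerically trivial. Then there is an exact sequence
\begin{align*}
1\to\Span{B,\otimes\owe_S(D)\mid D\cdot F=0}&\rtimes\Aut S\times\Z[2]\to\Auteq D(S)\\
&\xrightarrow{\Theta}\Bigl\{\mat\in\widetilde\Gamma(\lambda_S)\Bigm|J_S(a,b)\cong S\Bigr\}\to1.
\end{align*}
If $F$ is geometrically reduced, the image of $\Theta$ equals
$$\Bigl\{\mat\in\Gamma_0(\lambda_S)\Bigm|J_S(b)\cong S\Bigr\}.$$
\end{thm}

\begin{rem}
\begin{enumerate}
\item The curve $F$ is geometrically reduced if $\Bbbk$ is a perfect field, if $K$ has characteristic $0$, or if there is a section. So the sequence of Conjecture \ref{conj} holds for elliptic and quasi-elliptic surfaces over every perfect field, $\C$ included, when $\omega$ is not numerically trivial. It also holds for the minimal regular model of every genus one curve over a number field.
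\item For geometrically non-reduced $F$ it can fail: in Example \ref{exa:char2} the image of $\Theta$ is not contained in $\SL(2,\Z)$.
\item We do not assume that autoequivalences have Fourier--Mukai kernels. That they do, also in case (A), is a consequence of the proof.
\end{enumerate}
\end{rem}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

The main task is to find the kernel of $\Theta$. We reduce it to a statement about one closed fiber $Z$. Let $B_Z\subset B$ be generated by the twists supported on $Z$; it is trivial if $Z$ is irreducible.

\begin{prop}\label{prop:key}
Let $E=E_1\oplus\dots\oplus E_s\in D_Z(S)$, $s\ge1$, satisfy the following.
\begin{itemize}
\item[\rm(E1)] $\Hom^{<0}(E,E)=0$, $\Hom(E_i,E_{i'})=0$ for $i\neq i'$, and each $\End(E_i)$ is a field.
\item[\rm(E2)] $E_i\otimes\omega\cong E_i$ and $c_1(E_i)=0$ for all $i$.
\end{itemize}
Then there are $g\in B_Z$ and $n\in\Z$ such that $g(E)[n]$ has no cohomology in negative degrees, and $g(E_i)[n]\cong\owe_x$ for some $i$ and some point $x\in Z$.
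\end{prop}

Its proof uses neither Kodaira's list nor an extension of the residue field, which could destroy the regularity of $S$. We shorten $E$ by passing through hearts obtained by tilting at linear functionals. Proposition \ref{prop:sep} provides a functional which separates the top and bottom cohomology of $E$ weakly, and \S\ref{sec:key} makes the separation strict.

The strategy of shortening a complex without negative self-extensions by a maximal tilt is that of Hara and Wemyss \cite{HW22} in finite Dynkin type; see also \cite{BDL23}. Shimpi \cite{Sh25} proves that torsion pairs in affine type are detected by linear functionals, and Proposition \ref{prop:sep} is a counterpart for a whole fiber. The relation between twists and walls in Lemma \ref{lem:transport} follows Bridgeland \cite{Br08}.

Section \ref{sec:prelim} contains preliminaries. In \S\ref{sec:reduction} we deduce Theorem \ref{thm:main} from Proposition \ref{prop:key}. The hearts are introduced in \S\ref{sec:hearts}, and the two propositions are proved in \S\ref{sec:sep} and \S\ref{sec:key}. Section \ref{sec:examples} gives examples.

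\subsection{Notation and conventions}

Equivalences are exact and $\Bbbk$-linear, and isomorphisms of surfaces are over $\Bbbk$. Points are closed unless called generic. A curve or an object is \emph{vertical} if it is supported on finitely many closed fibers, and $D_Z(S)$ consists of the objects supported on $Z$. Two objects are \emph{orthogonal} if $\RHom$ between them vanishes in both directions. A genus one surface is determined over $C$ by its generic fiber \cite[Theorem 9.3.21]{Li02}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General results for equivalences}

\begin{lem}\label{lem:standard}
Let $\Phi\colon D(S')\to D(S)$ be an equivalence between genus one surfaces which sends every $\owe_y$ to some $\owe_x$. Then $\Phi\cong\varphi_*(-\otimes L)$ for an isomorphism $\varphi$ and a line bundle $L$.
\end{lem}

\begin{proof}
Every $\owe_x$ occurs, since no non-zero object is orthogonal to all $\Phi(\owe_y)$. An object $V$ lies in $D^{\le0}$ exactly when $\Hom^{<0}(V,\owe_x)=0$ for all $x$. So $\Phi$ restricts to an equivalence $\Coh S'\to\Coh S$, which has the stated form by Gabriel's theorem (see \cite{CG15}). Finally, an autoequivalence which is the identity on an ample sequence is isomorphic to the identity. This is \cite[Appendix]{BO01}, whose proof does not use a ground field.
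\end{proof}

Let $J$ be a regular integral scheme, flat and projective over $C$, and let $\Phi\colon D(J)\to D(S)$ be the integral functor with kernel $\mc U\in D(J\times_CS)$. It has the left adjoint $V\mapsto(\mathbb Rp_{J*}(V^\vee\otimes\mc U))^\vee$, and hence a right adjoint by Grothendieck duality over $\Bbbk$. So Bridgeland's criteria \cite[Theorems 2.3, 3.3]{Br99} apply. Together with \eqref{eq:serre} below, they show that $\Phi$ is an equivalence if it is bijective on all $\Ext^i(\owe_y,\owe_{y'})$ and $\Phi(\owe_y)\otimes\omega\cong\Phi(\owe_y)$ for all $y$.

\subsection{The Euler form}\label{subsec:euler}

Let $Z$ be the fiber over $c\in C$. Euler characteristics and intersection numbers on $Z$ are computed by lengths over $\owe_{C,c}$. For $A\in D_Z(S)$, let $c_1(A)$ be its cycle, a combination of components of $Z$. For $V\in D(S)$ we have
\begin{gather}
\Hom^i(V,A)^\vee\cong\Hom^{2-i}(A,V\otimes\omega),\label{eq:serre}\\
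\chi(V,A)=\operatorname{rk}(V)\chi(A)-c_1(V)\cdot c_1(A).\label{eq:RR}
\end{gather}
Here $^\vee$ is the Matlis dual. It is enough to check \eqref{eq:RR} when $V$ is a vector bundle and $A$ is the structure sheaf of a point or of a component.

The \emph{class} of $A$ is $[A]=(c_1(A),\chi(A))$, and we put $\pt=(0,1)$. Tensoring with $\omega$ preserves classes. In the $\Q$-vector space spanned by the classes, let $\Lambda$ be the lattice of all $\alpha$ such that $\chi(V,\alpha)\in\Z$ for every $V\in D(S)$. By \eqref{eq:RR} and Zariski's lemma, the form $\chi$ on $\Lambda$ is symmetric and positive semidefinite. Its radical $\Lambda_0$ is spanned over $\Q$ by $\pt$ and $(Z,0)$. We call an object \emph{isotropic} if its class lies in $\Lambda_0$. The set
$$\Delta:=\{\alpha\in\Lambda\mid0<\chi(\alpha,\alpha)\le2\}$$
is a finite union of cosets of $\Lambda_0$.

\subsection{Twist functors}\label{subsec:twist}

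Let $G$ be a component of a reducible fiber. Since $G^2<0$ and $\omega\cdot G=0$, adjunction gives $H^1(\owe_G)=0$ and $G^2=-2e$, where $e$ is the length of the field $k_G:=H^0(\owe_G)$. It follows that $\omega|_G$ is trivial and $\omega_G\cong\owe_G(G)$. For a line bundle $L$ on $G$ we get $\RHom_S(L,L)\cong k_G\oplus k_G[-2]$.

The \emph{twist functor} $T_L$ is the cone of the counit for $-\otimes_{k_G}L\colon D(k_G)\to D(S)$ and its right adjoint. Thus there are exact triangles
\begin{equation}\label{eq:twist}
\RHom(L,V)\otimes_{k_G}L\to V\to T_L(V).
\end{equation}
We have $T_L(L)\cong L[-1]$, and $T_L$ is the identity on $L^\perp$. The usual argument with the spanning class $\{L\}\cup L^\perp$ (see \cite[Proposition 8.6]{Hu06}) needs only \eqref{eq:serre}, and shows that $T_L$ is an autoequivalence. It acts on $\Lambda$ as the reflection in $[L]$, so it fixes $\Lambda_0$ pointwise. The group $B$ is generated by all the $T_L$.

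\subsection{Vector bundles on the generic fiber}

The curve $F$ is regular and $\omega_F$ is trivial. For objects of ranks $r,r'$ and degrees $d,d'$, the Euler form is $rd'-r'd$. Harder--Narasimhan filtrations on $F$ split by Serre duality, so every indecomposable object of $D(F)$ is a shift of a semistable bundle or of a torsion sheaf.

\begin{lem}\label{lem:atiyah}
Every primitive vector $u=(r,d)$ of $\Z\oplus\lambda_S\Z$ with $r>0$ is realized by a stable bundle on $F$.
\end{lem}

\begin{proof}
This is clear for $r=1$. For $r>1$, write $u=u_1+u_2$ for a basis $u_1,u_2$ with positive ranks and increasing slopes. By induction we have stable bundles $V_1,V_2$ for these vectors, and $\chi(V_2,V_1)<0$ gives a non-split extension $0\to V_1\to V\to V_2\to0$. A proper stable subsheaf $V'\subset V$ of slope at least that of $V$ maps non-trivially to $V_2$. Its vector is then a non-negative integral combination of $u$ and $u_2$ of rank less than $r$, hence a multiple of $u_2$. So $V'\to V_2$ is an isomorphism and the extension splits, which is absurd.
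\end{proof}

\subsection{Fourier--Mukai transforms on genus one surfaces}\label{subsec:FM}

Take $0<a\in\lambda_S^{-1}\Z$ and $b\in\Z$ with $\gcd(a\lambda_S,b)=1$. For a field $K'\supset K$, a sheaf $V$ on $F_{K'}$ has \emph{type $(a,b)$} if $\chi(V\otimes L)=a\deg L+b$ for all $L\in\Pic F$. The number $a$ need not be an integer when $F_{K'}$ is non-reduced.

If $b\ne0$, add a large multiple of $|b|$ times a relatively ample divisor to a divisor of fiber degree $\lambda_S$. This gives a polarization $H$ with $\gcd(aH\cdot F,b)=1$. Semistable sheaves on the fibers with Hilbert polynomial $(aH\cdot F)n+b$ are then geometrically stable. They have a moduli scheme $\mc M$, projective over $C$, with a universal sheaf $\mc U$ (\cite[Theorem 4.1]{La04}, \cite[Theorem 6.11]{Ma78}). The case $b=0$ is reduced to $b=1$ by tensoring with a line bundle. The generic fiber $\mc M_K$ parametrizes the stable sheaves of type $(a,b)$.

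The following extends \cite[Theorem 5.3]{Br98}.

\begin{prop}\label{prop:FM}
\begin{enumerate}
\item Suppose that $\mc M_K$ is infinite. Then its closure, with the reduced structure, is a genus one surface $J_S(a,b)$, and $\mc U$ defines an equivalence $\Phi^{\mc U}\colon D(J_S(a,b))\to D(S)$.
\item Suppose that $F$ is geometrically reduced. Then $\mc M_K$ is infinite if and only if $a\in\Z$, and in that case $J_S(a,b)\cong J_S(b)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $J$ be the reduced closure of a positive-dimensional component of $\mc M_K$. For a sheaf $A$ of finite length on $J$, put $\Phi(A)=p_{S*}(\mc U\otimes A)$, and let $P_y=\Phi(\owe_y)$. We first show that this exact functor is fully faithful.

Let $\mc U_1,\mc U_2$ be the two pullbacks of the family to $J\times_CJ$. The functor $N\mapsto\Hom(\mc U_1,\mc U_2\otimes N)$ is corepresented by a coherent sheaf $\mc Q$ on $J\times_CJ$ \cite[7.7.8]{EGA}. By stability, $\mc Q$ is locally cyclic, and the two families are locally isomorphic over its scheme-theoretic support. Hence $\mc Q$ is the structure sheaf of the diagonal. Taking $N=\Hom_{\owe_C}(A,A')$ and using the flatness of $\mc U_2$, we obtain $\Hom(\Phi A,\Phi A')=\Hom_J(A,A')$. In particular $\End(P_y)=k(y)$, and $\Phi$ is injective on $\Ext^1$.

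Tensoring with $\omega$ acts trivially on $\mc M_K$, hence on $J$, so $P_y\otimes\omega\cong P_y$. By flatness, $c_1(P_y)$ has degree $0$ on vertical divisors, so $P_y$ is isotropic. Now \eqref{eq:serre} and \eqref{eq:RR} show that different $P_y$ are orthogonal, and that $\Ext^i(P_y,P_y)$ has dimension $1,2,1$ over $k(y)$ for $i=0,1,2$. Since $\dim\owe_{J,y}\ge2$, the scheme $J$ is regular of dimension $2$, and $\Phi$ is bijective on $\Ext^1(\owe_y,\owe_y)$. The product on $\Ext^1(P_y,P_y)$ is non-zero by \eqref{eq:serre}, so $\Phi$ is bijective on $\Ext^2$ as well. Thus $\Phi^{\mc U}$ is an equivalence.

It follows that $J_K$ is $K$-linearly derived equivalent to $F$, so $H^0(\owe_{J_K})=K$ and $\chi(\owe_{J_K})=0$. By \eqref{eq:serre}, $\Phi^{\mc U}$ intertwines $\otimes\omega_J$ and $\otimes\omega$ on vertical objects. So $\chi(A\otimes\omega_J)=\chi(A)$ for vertical $A$, and $J$ is relatively minimal. A point of $\mc M_K\setminus J_K$ would give a sheaf on $F$ orthogonal to all those parametrized by $J_K$, which is impossible.

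(ii) Now $F$ is geometrically integral, so $\mc M_K$ is empty unless $a\in\Z$. Let $a\in\Z$. Over a separable closure $K^s$ the curve $F$ stays regular and has a rational point. By Lemma \ref{lem:atiyah}, the locus $\mc M^\circ\subset\mc M_K$ of vector bundles is non-empty. It is smooth, and $\det\colon\mc M^\circ\to\Pic^b_{F/K}$ is \'etale, because its differential is dual to the inclusion of the scalars in $\End V$. Different $K^s$-points of $\mc M^\circ$ have different classes in $K_0(J_{K^s})\cong K_0(F_{K^s})=\Z\oplus\Pic F_{K^s}$. So $\det$ is injective on them, and it is an open immersion.
\end{proof}

We put $J_S(-a,-b):=J_S(a,b)$ and $J_S(0,\pm1):=S$. This agrees with $J_S(-b)\cong J_S(b)$ and $J_S(1)\cong S$. The condition $J_S(a,b)\cong S$ in Theorem \ref{thm:main} includes the requirement that $J_S(a,b)$ be defined.

\section{Reduction of the proof of Theorem \ref{thm:main}}\label{sec:reduction}

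\subsection{The homomorphism $\Theta$}

Every $\Phi\in\Auteq D(S)$ preserves the vertical objects. In case (A), they are the objects killed by a non-zero element of $\Bbbk$. In case (G), Zariski's lemma shows that some power $\omega^m$ is the pullback of a line bundle on $C$, whose degree is non-zero by assumption. The vertical objects are then those with $V\otimes\omega^m\cong V$, and $\Phi$ commutes with the Serre functor.

So $\Phi$ permutes the indecomposable summands $D_Z(S)$ of the vertical subcategory, and it induces an autoequivalence $\Phi_F$ of the quotient $D(F)$. The natural transformations of the identity of $D(F)$ which commute with the shift form the field $K$. Hence $\Phi_F$ is semilinear over $K$ and preserves the Euler form. This defines $\Theta(\Phi)\in\widetilde\Gamma(\lambda_S)$. In the same way, any equivalence between genus one surfaces which identifies the vertical objects acts on ranks and fiber degrees.

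\subsection{The kernel and the image of $\Theta$}

\begin{prop}\label{prop:kernel}
Let $\Phi\colon D(S')\to D(S)$ be an equivalence between genus one surfaces which identifies the vertical objects and preserves the condition of having rank $0$. Then $\Phi\cong g\circ\varphi_*(-\otimes L)[n]$ for some $g\in B$, an isomorphism $\varphi$, a line bundle $L$ and an integer $n$.
\end{prop}

\begin{proof}[Proof, assuming Proposition \ref{prop:key}]
The image under $\Phi_F$ of a point sheaf has rank $0$, and its endomorphism ring is a field. So it is a shifted point sheaf. The shift is determined by the shifted bundle $\Phi_F(\owe)$, and we normalize it to be $0$.

Let $Z'\subset S'$ and $Z\subset S$ be corresponding fibers, and put $E_y=\Phi(\owe_y)$ for $y\in Z'$. By \eqref{eq:serre} and \eqref{eq:RR}, any finite set of these objects satisfies (E1) and (E2). Take a horizontal integral curve $H'\ni y$, and let $H\subset S$ be the curve whose generic point corresponds to that of $H'$. Semicontinuity for the perfect complex $\Phi^{-1}(\owe_H)$ gives
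\begin{equation}\label{eq:semicont}
\Hom^i(\owe_H,E_y)\neq0\qquad(i=0,1).
\end{equation}
In particular, $E_y\cong\owe_x[m]$ forces $m=0$.

Choose a point $y_i$ on each component of $Z'$ and apply Proposition \ref{prop:key} to the $E_{y_i}$. After composing $\Phi$ with an element of $B_Z$, they all lie in $D^{\ge0}$. By \eqref{eq:semicont}, each $H^0(E_{y_i})$ has a non-zero subsheaf of finite length. So each $E_{y_i}$ is a point sheaf, by Lemma \ref{lem:local}\,(iii) below applied to it alone.

Let $\owe(1)$ be relatively ample on $S$. The objects $\Phi^{-1}(\owe(-n))$, $0\le n\le3$, are line bundles near every $y_i$, hence near all but finitely many $y\in Z'$. For such $y$, the complex $\mathbb R\Gamma(E_y(n))$ is one-dimensional over $\End(E_y)$. So each cohomology sheaf $\mc H$ of $E_y$ satisfies $|\chi(\mc H(n))|\le1$ for $0\le n\le3$, where $\chi$ is taken over this field. Therefore $E_y$ has finite support, and it is a point sheaf by Lemma \ref{lem:local}\,(iii).

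The points of $Z$ obtained in this way are dense. Otherwise $Z$ is reducible and a component $G$ contains only finitely many of them. Then $\Phi^{-1}(\owe_G)$ has finite support, contradicting $\chi(\owe_G,\owe_G)>0$. The remaining $E_y$ are orthogonal to this dense set of points, so they also have finite support and are point sheaves.

Only finitely many $B_Z$ are non-trivial, and $B_Z$ acts trivially on the other fibers. So we can correct all the fibers at once, and Lemma \ref{lem:standard} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The groups $B$ and $\Aut S$ preserve ranks and fiber degrees, so Proposition \ref{prop:kernel} gives the stated generators of the kernel. The product is semidirect, because $B$ and the line bundles act trivially on the function field of $S$.

Suppose that $\Theta(\Phi)$ has second column $(a,b)$ with $a\ne0$. After a shift, $a>0$. For $x\in F$, the object $\Phi_F(\owe_x)$ is a semistable bundle up to shift. Over its field of endomorphisms it has type $(a,b)$, so it defines a point of $\mc M_K$. These bundles are mutually orthogonal, so $\mc M_K$ is infinite. Proposition \ref{prop:kernel} applies to $(\Phi^{\mc U})^{-1}\circ\Phi$, and gives $J_S(a,b)\cong S$.

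Conversely, if $J_S(a,b)\cong S$, then $\Phi^{\mc U}$ and a shift provide an autoequivalence with second column $(a,b)$. Two matrices in $\widetilde\Gamma(\lambda_S)$ with the same second column differ by the matrix of a line bundle. This determines the image. The last assertion is Proposition \ref{prop:FM}\,(ii).
\end{proof}

\section{Hearts associated with a fiber}\label{sec:hearts}

In \S\ref{sec:hearts}--\S\ref{sec:key} we fix a fiber $Z$ and replace $C$ by $\Spec R$, where $R$ is the completed local ring below $Z$, with uniformizer $t$. The surface stays regular, and $D_Z(S)$ does not change. A \emph{heart} is the heart of a bounded t-structure on $D_Z(S)$ which is invariant under $\otimes\omega$. By \eqref{eq:serre}, two objects of a heart have $\Hom^i=0$ unless $0\le i\le2$.

\subsection{Tilting at functionals}

The \emph{tilt} of a heart at a torsion pair $(\mc T,\mc F)$, or simply at $\mc T$, is $\Span{\mc F,\mc T[-1]}$. If $\mc T_1\subset\mc T_2$ have tilts $\mc A_1,\mc A_2$, then
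\begin{equation}\label{eq:nested}
\begin{gathered}
\mc A_2\text{ is the tilt of }\mc A_1\text{ at }\mc F_1\cap\mc T_2,\\
\mc A_1[-1]\text{ is the tilt of }\mc A_2\text{ at }\mc A_1\cap\mc A_2.
\end{gathered}
\end{equation}

A \emph{functional} is a homomorphism $\theta\colon\Lambda\to\Q$ which is non-zero on $\Lambda_0$. It is \emph{general} if it has no zero on $\Delta$. Once $\theta|_{\Lambda_0}$ is fixed, the hyperplanes $\theta(\alpha)=0$, $\alpha\in\Delta$, are locally finite. So general functionals are dense. In a heart $\mc A$ we consider the classes
\begin{align*}
\mc T_\theta&:=\{A\mid\theta>0\text{ on all non-zero quotients of }A\},\\
\overline{\mc T}_\theta&:=\{A\mid\theta\ge0\text{ on all quotients of }A\},\\
\mc F_\theta&:=\{A\mid\theta\le0\text{ on all subobjects of }A\},\qquad
\mc P_\theta:=\overline{\mc T}_\theta\cap\mc F_\theta.
\end{align*}
A torsion pair with $\theta>0$ on the non-zero objects of $\mc T$ and $\theta\le0$ on $\mc F$ must be $(\mc T_\theta,\mc F_\theta)$. When it exists, we denote its tilt by $\mc A_\theta$.

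A \emph{ranked heart} is a noetherian heart $\mc A$ with a functional $h\ge0$ on it, subject to one condition. The non-zero objects with $h=0$, called \emph{null}, have finite length, and their classes are positive multiples of a fixed $0\neq v\in\Lambda_0$. An object is \emph{pure} if it has no null subobject. The basic example is the category $\mc C$ of coherent sheaves supported on $Z$, with $v=\pt$ and $h$ the degree for an ample $\Q$-divisor.

A \emph{weight} on a ranked heart is a functional $\theta$ with $\theta(v)>0$. Let $\delta_\theta\in\Lambda_0$ be the primitive class with $\theta(\delta_\theta)=0<h(\delta_\theta)$. Since $\mc A$ is noetherian and $h$ is discrete, the slope $\theta/h$ has Harder--Narasimhan filtrations, and so $\mc A_\theta$ exists. We have $\theta\le0$ on $\mc A_\theta$, with equality exactly on $\mc P_\theta$. The category $\mc P_\theta$ has finite length; its simple objects are the stable objects of slope $0$, and they are simple in $\mc A_\theta$.

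The heart $\mc A_\theta$ is noetherian. Indeed, along a chain of surjections $A_1\to A_2\to\cdots$ we may assume that $\theta$ is constant. The kernels of $A_1\to A_i$ then lie in $\mc P_\theta$, and they increase inside $H^0_{\mc A}(A_1)$.

\begin{lem}\label{lem:roots}
Let $\theta$ be a weight on a ranked heart $\mc A$.
\begin{enumerate}
\item A stable object is isotropic, or its class is a positive integral multiple of an element of $\Delta$. Hence, for general $\theta$, the pair $(\mc A_\theta,-\theta)$ is a ranked heart with null class $\delta_\theta$.
\item Every $N\in\mc A$ has finitely many subobjects $A_i$ such that the class of each subobject lies in some $[A_i]-\Q_{\ge0}v$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $P$ be stable, and let $e$ be the length of the division ring $\End P$. All $\chi(V,P)$ are multiples of $e$, so $[P]/e\in\Lambda$. As $P\otimes\omega$ is stable of the same slope, \eqref{eq:serre} gives $\chi(P,P)\le2e$.

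(ii) A subobject has boundedly many stable factors, each with $0<h\le h(N)$. By (i), only finitely many classes occur modulo $\Q v$. On the subobjects of $N$, the values of $\theta$ are discrete and bounded above.
\end{proof}

By (ii), the cone $\sigma(N)$ generated by $-v$ and the classes of the subobjects of $N$ is rational polyhedral. So is the cone generated by $v$ and the classes of the quotients.

\begin{lem}\label{lem:move}
Let $\theta$ be a weight on a ranked heart $\mc A$, and put $\delta=\delta_\theta$. There is an open neighbourhood $\mc N(\theta)$ of $\theta$ in the set of weights such that every general $\eta\in\mc N(\theta)$ with $\eta(\delta)<0$ has the following properties.
\begin{enumerate}
\item $\mc T_\eta\subset\overline{\mc T}_\theta$, and $\theta$ is a weight on $\mc A_\eta$ with the same class $\delta$.
\item An object $A\in\mc A_\eta$ lies in $\mc F_\theta(\mc A_\eta)$ if and only if $H^0_{\mc A}(A)\in\mc F_\theta$. It lies in $\mc P_\theta(\mc A_\eta)$ if and only if $H^0_{\mc A}(A),H^1_{\mc A}(A)\in\mc P_\theta$.
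\item $\overline{\mc T}_\theta\cap\mc F_\eta\subset\overline{\mc T}_\theta(\mc A_\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Normalize $\theta(v)=\eta(v)=1$. A class $\alpha\in\Delta\cup\Lambda_0$ has the form $\alpha_i+x\delta+yv$ with $\alpha_i$ in a finite set, and $h(\alpha)>0$ bounds $x$ from below. So
$$\eta(\alpha)-\theta(\alpha)=(\eta-\theta)(\alpha_i)+x\eta(\delta)$$
has a uniform upper bound, which tends to $0$ as $\eta\to\theta$. As $\theta(\Lambda)$ is discrete, $\eta(\alpha)>0$ implies $\theta(\alpha)\ge0$ for $\eta$ near $\theta$. Objects of $\mc T_\eta$ are filtered by null objects and stable objects with $\eta>0$. By Lemma \ref{lem:roots}\,(i), $\theta\ge0$ on $\mc T_\eta$. The second assertion follows from $\eta(\delta)<0$.

(ii) We write $H^i$ for $H^i_{\mc A}$. A subobject $A'\subset A$ in $\mc A_\eta$ has $H^0(A')\subset H^0(A)$, and $\theta(A')\le\theta(H^0(A'))$ by (i). Conversely, given $A_1\subset H^0(A)$ in $\mc A$, let $A_2/A_1$ be the $\mc T_\eta$-part of $H^0(A)/A_1$. Then $A_2\subset A$ in $\mc A_\eta$, and $\theta(A_1)\le\theta(A_2)$. This proves the first statement. The second follows, since $\theta(A)=\theta(H^0(A))-\theta(H^1(A))$.

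(iii) A quotient in $\mc A_\eta$ of $A\in\mc F_\eta$ is an extension of an object of $\mc T_\eta$ by a quotient of $A$ in $\mc A$.
\end{proof}

\subsection{Admissible hearts}

\begin{lem}\label{lem:transport}
Let $\theta$ be a general weight on $\mc C$, and $G$ a component of a reducible $Z$. There is a line bundle $L$ on $G$ such that $g=T_L$ or $g=T_L^{-1}$ satisfies $g(\mc C_\theta)=\mc C_{\theta\circ g^{-1}}$.
\end{lem}

\begin{proof}
Let $e$ be the length of $k_G$. For a pure sheaf $A$ with $c_1(A)=rG$, use the slope $\chi(A)/er$. Then $\owe_G(nG)$ has slope $1-2n$. A stable $A$ is an $\owe_G$-module, because $A\to A(G)$ vanishes. Its slope is an integer, and if this integer is odd, then $A\cong\owe_G(nG)$. To see this, twist $A$ so that its slope lies in $(-1,1]$. There is a non-zero map $\owe_G\to A$ if the slope is positive, and a non-zero map $A\to\owe_G(G)$ if it is negative.

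On sheaves supported on $G$, the weight $\theta$ is a positive multiple of $\chi-\beta er$. We have $\beta\notin\Z$, since $[\owe_G]/e+\Z\pt\subset\Delta$. Choose $L=\owe_G(nG)$ of slope $\mu$ with $|\beta-\mu|<1$, and put $\theta'=\theta\circ T_L$. The number attached to $\theta'$ is $\beta'=2\mu-\beta$. After exchanging $\theta$ and $\theta'$ if necessary, $\beta>\mu$. We show that $T_L(\mc C_\theta)=\mc C_{\theta'}$.

Let $\mc F^\beta\subset\mc F_\theta$ be the torsion free class of pure sheaves supported on $G$ with all slopes less than $\beta$. Put $\mc B=\Span{\mc F^\beta[1],{}^\perp\mc F^\beta}$, and define $\mc B'$ likewise from $\beta'$. By \eqref{eq:nested}, $\mc C_\theta$ is the tilt of $\mc B$ at $\Span{\mc F^\beta[1],\mc T_\theta}$, so $\mc C_\theta=\mc B_\theta$. Similarly $\mc C_{\theta'}=\mc B'_{\theta'}$. It is therefore enough to prove $T_L(\mc B)=\mc B'$.

By \eqref{eq:nested}, $\mc B'$ is the tilt of $\mc B$ at the direct sums of copies of $L[1]$. The function $\chi-\mu er$ is non-negative on the objects of $\mc B$ supported on $G$, and vanishes only on these sums. So $L[1]$ is simple in $\mc B$. For $A\in\mc B$, the triangle \eqref{eq:twist} now shows that $T_L(A)$ has $\mc B$-cohomology only in degrees $0$ and $1$, the latter being a sum of copies of $L[1]$. Moreover $\Hom(L[1],T_L(A))=\Hom(L[2],A)=0$. Hence $T_L(\mc B)\subset\mc B'$, and nested hearts are equal.
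\end{proof}

We call a ranked heart \emph{admissible} if it is obtained by $B_Z$ and shifts from $\mc C$, or from $(\mc C_\theta,-\theta)$ with $\theta$ a general weight.

\begin{prop}\label{prop:closure}
Let $\theta$ be a weight on an admissible heart $\mc A$.
\begin{enumerate}
\item If $\theta(\pt)\neq0$, then $\mc A_\theta=g(\mc C_{\pm\theta\circ g})[n]$ for some $g\in B_Z$ and $n\in\Z$.
\item If $\theta$ is general, then $\mc A_\theta$ is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\mc A=\mc C_{\theta_0}$ with $\theta_0$ general. Write $\theta=x\theta_0+h'$ with $h'(\pt)=0$. Then $h'$ is a linear form on cycles, and $h'(Z)>0$ because $\theta(\delta_{\theta_0})>0$. If $Z$ is reducible, the reflections in its components generate an affine Weyl group, and $h'$ lies in the Tits cone \cite[Proposition 5.8]{Ka90}. So by repeated use of Lemma \ref{lem:transport} we may assume that $h'\ge0$ on $\mc C$.

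If $x>0$, then $\mc T_{\theta_0}\subset\mc T_\theta$ in $\mc C$, and \eqref{eq:nested} gives $\mc A_\theta=\mc C_\theta$.

If $x<0$, then $\mc T_{-\theta}\subset\mc T_{\theta_0}$. By \eqref{eq:nested}, $\mc C_{-\theta}[-1]$ is the tilt of $\mc A$ at $\mc A\cap\mc C_{-\theta}$, and $\theta\geq0$ on this class. An object $A$ of it with $\theta(A)=0$ is a sheaf with $0\ge|x|\theta_0(A)=h'(A)\ge0$. So $A$ is zero or null in $\mc A$, and it cannot be null because $\theta$ is a weight. Hence $\mc A_\theta=\mc C_{-\theta}[-1]$.

If $x=0$ and $\theta$ is general, then $\theta=h'$ is positive on every component. So $\mc A_\theta$ is the tilt of $\mc A$ at $\mc F_{\theta_0}$, which is $\mc C[-1]$.
\end{proof}

\subsection{Complete sets of simple objects}

Let $\mc A$ be a noetherian heart. A set $\Sigma$ of simple objects is \emph{complete} if it is invariant under $\otimes\omega^{\pm1}$, and each member is a summand of an isotropic direct sum of members. We write $\Span\Sigma$ for its extension closure.

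\begin{lem}\label{lem:block}
If $\Sigma$ is complete and $A\in\mc A$ satisfies $\Hom(A,\Sigma)=0$, then $A$ is orthogonal to $\Sigma$.
\end{lem}

\begin{proof}
Let $A_0$ be the largest subobject of $A$ in $\Span\Sigma$. For $P\in\Sigma$, both $\Hom(A/A_0,P)$ and $\Hom^2(A/A_0,P)$ vanish, so $\chi(A/A_0,P)\le0$. Completeness forces equality, so $A/A_0$ is orthogonal to $\Sigma$. Then $\Hom(A_0,\Sigma)=0$, and $A_0=0$.
\end{proof}

So every object of finite length is uniquely the sum of an object of $\Span\Sigma$ and an object orthogonal to $\Sigma$. The isotropic simple objects form a complete set. Therefore:
\begin{equation}\label{eq:real}
\parbox{0.8\textwidth}{a non-isotropic indecomposable object of finite length has no isotropic composition factor.}
\end{equation}

\begin{lem}\label{lem:local}
Let $E$ satisfy {\rm(E1)} and {\rm(E2)}, and suppose that $H^i_{\mc A}(E)=0$ for $i<0$. For a complete set $\Sigma$ not orthogonal to $E$, let $j=j(\Sigma)$ be the largest integer with $\Hom(E,\Sigma[-j])\neq0$.
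\begin{enumerate}
\item We have $j\ge0$.
\item If $Q\in\Span\Sigma$ is a subobject of $H^0_{\mc A}(E)$ and $\Hom(E,Q[-j])\ne0$, then some $E_i$ is a direct summand of $Q$.
\item If $\mc A$ is ranked and $H^0_{\mc A}(E)$ is not pure, then some $E_i$ is a simple null object.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:block} and descending induction, $H^i_{\mc A}(E)$ is orthogonal to $\Sigma$ for all $i>j$. This gives (i). It also shows that a non-zero map $E\to Q[-j]$ is non-zero on $H^j_{\mc A}$. Its composite with $Q[-j]\to E[-j]$ is then non-zero, and (ii) follows from (E1). For (iii), take a simple null subobject $P$ of $H^0_{\mc A}(E)$. All the $P\otimes\omega^n$ are such subobjects, and we apply (ii) to the set which they form.
\end{proof}

\section{Separation by a weight}\label{sec:sep}

\begin{prop}\label{prop:sep}
Let $\mc A$ be admissible, and let $M,N\in\mc A$. Suppose that $N$ is pure, $N\otimes\omega\cong N$ and $\Hom(M,N)=0$. Then there is a weight $\theta$ with $M\in\overline{\mc T}_\theta$ and $N\in\mc F_\theta$.
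\end{prop}

\subsection{An auxiliary result}

The Euler form says nothing about a pair of isotropic objects. We handle such pairs by deforming to the generic fiber.

\begin{lem}\label{lem:transversal}
Let $\theta$ be a weight on an admissible heart, with $\theta(\pt)\ne0$. Let $\Sigma\subset\mc P_\theta$ be a non-empty complete set. Then no isotropic $M\in D_Z(S)$ with $\theta(M)\neq0$ is orthogonal to $\Sigma$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:closure}\,(i), we may assume that the heart is $\mc C$ and that $\theta=\chi-D\cdot c_1$ for a $\Q$-divisor $D$. This formula defines $\theta$ for sheaves on the fiber of $S$ over any field, with values in a fixed group $m^{-1}\Z$. After tensoring with an ample line bundle, membership of $\mc P_\theta$ becomes ordinary semistability for a polarization. So it is preserved by field extensions, and by restriction of scalars along finite ones.

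\emph{Step 1: a family on the generic fiber.} By Lemma \ref{lem:atiyah}, there is a stable bundle $V_0$ on $F$ with $\theta(V_0)=0$. Its deformations are unobstructed and $\Ext^1(V_0,V_0)\ne0$. So there is a family $\mc U$ of bundles over a smooth connected $K$-curve $Y^\circ$, with fiber $V_0$ and non-zero Kodaira--Spencer class at a rational point. Multiplication by this class is a bijection $\End V_0\to\Ext^1(V_0,V_0)$, as $\End V_0$ is a division ring. Hence the generic member $U$ of the family satisfies $\RHom(V_0,U)=0$.

\emph{Step 2: a complete family.} Put $\eta=\theta+\varepsilon h$, where $0<\varepsilon<1/(m\,h(V_0))$ is rational. Take a stable bundle on $F$ with $\eta=0$. By Langton's theorem (\cite{La75}; see \cite[Theorem 2.B.1]{HL10}, whose proof applies over any discrete valuation ring), it extends to an $R$-flat sheaf $W$ with $W/tW\in\mc P_\eta$.

On any fiber, a quotient $Q$ of $W^{\oplus n}$ has $\eta(Q)\ge0$. If also $h(Q)\le h(V_0)$, then $\theta(Q)>-1/m$, and so $\theta(Q)\ge0$. Apply this to the image $I$ of $\Hom(W,U)\otimes W\to U$. It shows that $I$ and $U/I$ are zero or semistable of the slope of $V_0$, which exceeds that of $W$. Thus $\Ext^1(W,I)=0$, so $\Hom(W,U/I)=0$, and $U/I=0$ by Riemann--Roch.

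We obtain a non-constant rational map from $Y^\circ$ to the Quot scheme of some $W^{\oplus n}$ over $R$. Let $Y$ be the normalization of the closure of its image. It is an integral surface, flat and projective over $R$, and we again write $\mc U$ for the family on it. By the inequality above, $\mc U_y\in\mc P_\theta$ for every closed point $y\in Y$.

\emph{Step 3: the family meets $\Sigma$.} Put $\mc K=\mathbb Rp_{S*}\mc U$. On the generic fiber of $Y$, the complex $\mathbb Rp_{Y*}(V_0^\vee\otimes\mc U)$ is locally a map of two vector bundles. By Step 1, it is a non-zero torsion sheaf placed in degree $1$. So $\chi(V_0,\mc K|_F)\neq0$, that is, $\chi(\mc K,\delta_\theta)\ne0$. Since $\Sigma$ is complete, $\RHom(P,\mc K)\ne0$ for some $P\in\Sigma$. Then $\mathbb Rp_{Y*}(P^\vee\otimes\mc U)\neq0$, and so $\RHom(P,\mc U_y)\ne0$ for some closed point $y$.

\emph{Step 4.} Restrict $\mc U$ to a horizontal integral curve through $y$, and push it forward to $S$. We get an $R$-flat sheaf $V$ such that each $V/t^nV$ is filtered by copies of $\mc U_y$. The splittings of the $V/t^nV$ given by Lemma \ref{lem:block} are compatible. As $R$ is complete, $V$ has a summand $V'$ with $0\ne V'/tV'\in\Span\Sigma$.

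If $M$ were orthogonal to $\Sigma$, then $t$ would act bijectively on the finite length modules $\Hom^i(V',M)$, and they would vanish. But $V'$ has positive rank and $\theta(V'/tV')=0$. By \eqref{eq:RR}, $\chi(V',M)$ is then a non-zero multiple of $\theta(M)$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:sep}}

We may assume that $h(M),h(N)>0$. For real linear forms $\theta$ with $\theta(v)=1$, put
$$\mu^+(\theta)=\max_{0\ne A\subset N}\frac{\theta(A)}{h(A)},\qquad
\mu^-(\theta)=\min_{M\twoheadrightarrow Q,\ h(Q)>0}\frac{\theta(Q)}{h(Q)}.$$
By Lemma \ref{lem:roots}\,(ii), $\mu^+-\mu^-$ is the maximum of finitely many rational affine functions. If it is non-positive somewhere, it is so at a rational $\theta$, and $\theta-\mu^+(\theta)h$ is the required weight.

Otherwise it attains a positive minimum at a rational $\theta$. There $0$ is a rational convex combination of the gradients of the affine functions which attain the maximum. Put $\theta^\pm=\theta-\mu^\pm(\theta)h$. Taking direct sums of the corresponding $A$ and $Q$, we get non-zero objects
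$$N'\subset N^{\oplus n},\quad M^{\oplus n}\twoheadrightarrow M',\qquad
N'\in\mc P_{\theta^+},\quad M'\in\mc P_{\theta^-},\quad[N']-[M']\in\Q v.$$
By assumption $\Hom(M',N'\otimes\omega^i)=0$ for all $i$. Since $\mu^+>\mu^-$, \eqref{eq:serre} gives $\Hom^2(\mc P_{\theta^-},\mc P_{\theta^+})=0$. Hence $\chi(N',N')=\chi(M',N')\le0$, and both $M'$ and $N'$ are isotropic.

It follows that $\RHom(M',A)=0$ for every subobject $A$ of $N'\otimes\omega^i$ in $\mc P_{\theta^+}$. So $M'$ is orthogonal to the complete set of all composition factors of the $N'\otimes\omega^i$. Using quotients in $\mc P_{\theta^-}$, we see likewise that $N'$ is orthogonal to the composition factors of the $M'\otimes\omega^i$. We have $\theta^+(M')\neq0\ne\theta^-(N')$. Moreover $\theta^+$ and $\theta^-$ are independent on $\Lambda_0$, so one of them is non-zero on $\pt$. This contradicts Lemma \ref{lem:transversal}. \qed

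\section{The proof of Proposition \ref{prop:key}}\label{sec:key}

It is enough to find an admissible heart in which the lowest cohomology of $E$ is not pure. Indeed, by Lemma \ref{lem:local}\,(iii), some $E_i$ is then a simple null object placed in that degree. So the null class is a multiple of $\pt$, and the heart is a shift of a $B_Z$-translate of $\mc C$.

Suppose that there is no such heart. Let $k\ge0$ be minimal such that, for some admissible $\mc A$, the cohomology of $E$ lies in degrees $[0,k]$. For such an $\mc A$ put
$$N=H^0_{\mc A}(E),\qquad M=H^k_{\mc A}(E).$$
Both are invariant under $\otimes\omega$, and $N$ is pure. We call $(\mc A,\theta)$ a \emph{separating pair} if $\mc A$ is such a heart and $\theta$ is a weight with $N\in\mc F_\theta$ and $M\in\overline{\mc T}_\theta$.

\subsection{Separating pairs}

\begin{cla}\label{cla:exist}
A separating pair exists.
\end{cla}

\begin{proof}
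If $k>0$, then $\Hom(M,N)=\Hom^{-k}(E,E)=0$, and Proposition \ref{prop:sep} applies.

Let $k=0$. By (E1), a quotient of $E_i$ by a non-zero subobject has no non-zero map to $E$. By Lemma \ref{lem:roots}\,(ii) and Proposition \ref{prop:sep}, some weight $\theta$ is non-negative on all these quotients and satisfies $\theta(E_i)\le0$. The classes $[E_i]$ are proportional. So adding a non-negative multiple of $h$ makes $\theta(E_i)=0$ for all $i$, and then $E\in\mc P_\theta$.
\end{proof}

\begin{cla}\label{cla:delta}
For every separating pair, $\delta_\theta\in\sigma(N)$.
\end{cla}

\begin{proof}
If $k=0$, then $[N]$ is a positive multiple of $\delta_\theta$. Let $k>0$. Suppose that some weight $\eta$ is negative on the non-zero subobjects of $N$ and positive on the non-zero quotients of $M$. These conditions are open, so we may take $\eta$ general. Then $E$ has cohomology in degrees $[0,k-1]$ for the admissible heart $\mc A_\eta$, contrary to the choice of $k$.

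So by Gordan's theorem on linear inequalities, $[N']=[M']+xv$ for some $x\ge0$, some $N'\subset N^{\oplus n}$ and some $M^{\oplus n}\twoheadrightarrow M'$, where $N'$ and $M'$ are not both zero. Applying $\theta$, we find that $x=0$ and $M',N'\in\mc P_\theta$. Choose such a pair with $h(N')>0$ minimal.

We have $\Hom(M'\otimes\omega^i,N')=0$ for all $i$. So a non-zero map $N'\to M'\otimes\omega$ is not an isomorphism, and its kernel and cokernel would form a smaller pair. Hence $\Hom^2(M',N')=0$, and $\chi(N',N')=\chi(M',N')\le0$. Thus $[N']$ is a positive multiple of $\delta_\theta$.
\end{proof}

We attach an integer to a separating pair $(\mc A,\theta)$. Put $\delta=\delta_\theta$, and let $\tau$ be the face of $\sigma(N)$ which contains $\delta$ in its relative interior. Since $\theta\le0$ on $\sigma(N)$ and $\theta(\delta)=0$, we can perturb $\theta$ to a weight $\zeta\in\mc N(\theta)$ such that
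$$\zeta\le0\text{ on }\sigma(N),\qquad\sigma(N)\cap\ker\zeta=\tau,\qquad\Delta\cap\ker\zeta\subset\operatorname{span}\tau.$$
Put $\mc P=\mc P_\zeta$, and let $N_0$ be the largest subobject of $N$ in $\mc P$. The cone $\tau$ is generated by the subobjects of $N_0$ in $\mc P$. By Lemma \ref{lem:roots}\,(i), all objects of $\mc P$ have class in $\operatorname{span}\tau$. For the heart $\mc A_\zeta$, the object $E$ has no negative cohomology, and $N_0$ is a subobject of its $H^0$.

If $\tau$ were a ray, then $\zeta$ would be general, and $N_0$ would be null in the admissible heart $\mc A_\zeta$. This has been excluded. So the set $\Sigma$ of non-isotropic composition factors of $N_0$ in $\mc P$ is non-empty. Since $\delta-\varepsilon[N_0]\in\tau$ for small $\varepsilon>0$, the set $\Sigma$ is complete. By Lemma \ref{lem:block}, any other simple object of $\mc P$ pairs trivially with $\operatorname{span}\tau$, hence with itself. Thus $\Sigma$ consists of all the non-isotropic simple objects of $\mc P$.

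Lemma \ref{lem:local} gives an integer $j=j(\Sigma)\ge0$. We choose the separating pair and $\zeta$ so that $j$ is minimal, and we construct a choice with smaller $j$.

\subsection{A maximal tilt}

Let $\Omega$ be the open set of those $\eta\in\mc N(\theta)\cap\mc N(\zeta)$ which are negative on $\sigma(N)\setminus0$. If a linear form $\xi$ is negative on $\tau\setminus0$, then $\zeta+\varepsilon\xi\in\Omega$ for small $\varepsilon>0$. Taking $\xi=-h$ shows that $\Omega\ne\emptyset$. The set
$$\Pi:=\{\alpha\in\Delta\cap\operatorname{span}\tau\mid h(\alpha)>0,\ \alpha\notin\tau\}$$
is finite, because $\Delta\cap\operatorname{span}\tau$ is finite modulo $\Z\delta$ and $\delta$ is interior to $\tau$. For a general $\eta\in\Omega$, let $\Pi(\eta)$ consist of the $\alpha\in\Pi$ of which a positive multiple is the class of an object of $\mc P\cap\mc T_\eta$. Then
\begin{equation}\label{eq:Pi}
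\text{the class of every }Q\in\mc P\cap\mc T_\eta\text{ lies in the cone spanned by }\Pi(\eta).
\end{equation}
Indeed, the stable factors of $Q$ for the slope $\eta/h$ lie in $\mc T_\eta\subset\overline{\mc T}_\zeta$, and hence in $\mc P$. Their classes are outside $\tau$, since $\eta$ is positive on them.

Fix a general $\eta\in\Omega$ with $\Pi(\eta)$ maximal, and put $\mc A'=\mc A_\eta$. This heart is admissible. As $N\in\mc F_\eta$, the $\mc A'$-cohomology of $E$ lies in degrees $[0,k]$. Its lowest term $N^+$ has $H^0_{\mc A}(N^+)=N$, and its highest term is the largest quotient of $M$ in $\mc F_\eta$. By Lemma \ref{lem:move}, $(\mc A',\theta)$ is a separating pair and $N^+\in\mc F_\zeta(\mc A')$. By the same lemma, the category $\mc P':=\mc P_\zeta(\mc A')$ has the torsion pair
\begin{equation}\label{eq:P'}
\bigl(\mc P\cap\mc F_\eta,\ (\mc P\cap\mc T_\eta)[-1]\bigr).
\end{equation}

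\begin{cla}\label{cla:drop}
If $P$ is a non-isotropic simple object of $\mc P'$, then $\Hom(E,P[-i])=0$ for all $i\ge j$.
\end{cla}

\begin{proof}
By \eqref{eq:P'}, $P$ is $Q$ or $Q[-1]$ for some $Q\in\mc P$, and $Q\in\Span\Sigma$ by \eqref{eq:real}. So the claim can fail only if $P=Q\in\mc F_\eta$ and $\Hom(E,P[-j])\ne0$. Assume that this is the case.

The kernel and the image of a non-zero map $P\to N$ lie in $\mc P\cap\mc F_\eta\subset\mc P'$, so such a map is injective. Lemma \ref{lem:local}\,(ii), applied in $\mc A_\zeta$, would then give $P\cong E_i$ for some $i$. But $E_i$ is isotropic. Hence
\begin{equation}\label{eq:nomap}
\Hom(P\otimes\omega^n,N)=0\qquad(n\in\Z).
\end{equation}

The objects of $\mc P'$ are pure in $\mc A'$, so $\eta$ is negative on the non-zero ones. Put $\xi_x=\eta+x\chi(P,-)$, and define $x_0>0$ by $\xi_{x_0}(P)=0$. A simple object $P_1$ of $\mc P'$ which is not of the form $P\otimes\omega^n$ has $\chi(P,P_1)\le0$, and so $\xi_{x_0}(P_1)<0$. Therefore $\xi_{x_0}$ is negative on every non-zero object of $\mc P'$ which contains no $P\otimes\omega^n$. This applies to the non-zero subobjects of $N_0$ in $\mc P$, by \eqref{eq:nomap}. It applies to the non-zero objects of $(\mc P\cap\mc T_\eta)[-1]$ for degree reasons. So, for rational $x$ slightly larger than $x_0$, the form $\xi=\xi_x$ satisfies
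$$\xi<0\text{ on }\tau\setminus0,\qquad\xi>0\text{ on }\Pi(\eta),\qquad\xi(P)>0.$$

Take a small $\varepsilon>0$, and a general $\eta'\in\Omega$ very close to $\zeta+\varepsilon\xi$. For each element of $\Pi(\eta)$, fix an object $Q_1\in\mc P\cap\mc T_\eta$ which realizes it. A non-zero quotient of $Q_1$ either has $\zeta>0$, or lies in $\mc P\cap\mc T_\eta$ and has $\xi>0$ by \eqref{eq:Pi}. By Lemma \ref{lem:roots}\,(ii) we can therefore arrange that these finitely many $Q_1$ lie in $\mc T_{\eta'}$. Thus $\Pi(\eta)\subset\Pi(\eta')$.

Since $\eta'(P)>0$, the $\mc T_{\eta'}$-part $P_2$ of $P$ in $\mc A$ is non-zero. It lies in $\mc P$, because $\mc T_{\eta'}\subset\overline{\mc T}_\zeta$. Also $\eta(P_2)\le0$, whereas $\eta>0$ on $\Pi(\eta)$. By \eqref{eq:Pi} for $\eta'$, the set $\Pi(\eta')$ is strictly larger than $\Pi(\eta)$. This contradicts the choice of $\eta$.
\end{proof}

Now form $\tau'$ and $\Sigma'$ for the separating pair $(\mc A',\theta)$. Since $\zeta\le0$ on $\sigma(N^+)$ and $\zeta(\delta)=0$, the face $\tau'$ lies in $\ker\zeta$. So the members of $\Sigma'$ are non-isotropic indecomposable objects of $\mc P'$. By \eqref{eq:real} and Claim \ref{cla:drop}, we get $j(\Sigma')<j$. This contradiction proves Proposition \ref{prop:key}, and with it Theorem \ref{thm:main}. \qed

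\section{Examples}\label{sec:examples}

\begin{exa}
Let $S\to\Spec\Z$ be the minimal regular model of a genus one curve $F$ over $\Q$, and let $m$ be the order of $[F]$ in the Weil--Ch\^atelet group. The curve $\Pic^b_{F/\Q}$ has class $b[F]$, and the only automorphisms of the Jacobian over $\Q$ are $\pm1$. So the image of $\Theta$ consists of the matrices in $\Gamma_0(\lambda_S)$ with $b\equiv\pm1\pmod m$.

For the elliptic curve $y^2+y=x^3-x$, of discriminant $37$, all fibers are integral and $F(\Q)\cong\Z$. Theorem \ref{thm:main} becomes
$$1\to(\Z^2\rtimes\{\pm1\})\times\Z[2]\to\Auteq D(S)\to\SL(2,\Z)\to1.$$
\end{exa}

\begin{exa}\label{exa:char2}
Let $\Bbbk=\mathbb F_2(\alpha,\beta,\gamma)$ be the rational function field, and define $X\subset\PP^3_\Bbbk$ by
$$q_0=x_2^2+\alpha x_0^2+\beta x_1^2=0,\qquad q_1=x_3^2+\beta x_0^2+\gamma x_1^2=0.$$
These equations are linear in $\alpha,\beta,\gamma$. Over $\mathbb F_2$ they define an affine line bundle over $\PP^3\setminus\{x_0=x_1=0\}$, so the curve $X$ is regular. It has genus one, and $S=X\times\PP^1\to\PP^1$ satisfies the hypothesis of Theorem \ref{thm:main}.

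For a point $y$ of $X$ with values in any ring, put $\ell_y=y_2x_0+y_3x_1+y_0x_2+y_1x_3$. Then
$$\ell_y^2=y_0^2q_0+y_1^2q_1.$$
So the plane $\ell_y=0$ meets $X$ in a plane conic. The structure sheaves of these conics form a flat family of stable sheaves with Hilbert polynomial $2n+1$. Since $X$ has degree $4$, they have type $(\frac12,1)$. The sheaf determines the plane, so this family embeds the generic fiber $F$ into $\mc M_K$. Proposition \ref{prop:FM}\,(i) now gives $J_S(\frac12,1)\cong S$, and hence
$$\begin{pmatrix}1&1/2\\0&1\end{pmatrix}\in\Theta(\Auteq D(S)).$$
So the sequence of Conjecture \ref{conj} fails for $S$, and geometric reducedness cannot be dropped from the last assertion of Theorem \ref{thm:main}.
\end{exa}

\end{document}
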